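\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\ec}{\mathsf{ec}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{A Tight Erd\H{o}s--P\'osa Duality for All Clique Minors:\\ Paying with Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Robertson and Seymour showed that no non-planar graph has the Erd\H{o}s--P\'osa property for minors. Their counterexamples are drawn in surfaces. We prove that an integral duality, with the classical gap $k\log k$, holds for all clique minors once surfaces are allowed on the covering side. Fix $t$. Every graph without $k$ disjoint $K_t$-minors is a minor of a graph that, after the deletion of $O(k\log k)$ vertices, has a near embedding in one surface of Euler genus $O(k\log k)$, with $O(k\log k)$ vortices of \emph{constant} depth and with $K_{t+3}$-minor-free cells. The total bound is optimal. Conversely, such a structure of total cost $m$ leaves room for only $O(m)$ disjoint $K_h$-minors, where $h$ depends only on $t$. Previous bounds for the Graph Minor Structure Theorem make the number of apices and the depth of the vortices polynomials of high degree in $k$.
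\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa \cite{EP} proved in 1965 that a graph without $k$ disjoint cycles becomes a forest after the deletion of $O(k\log k)$ vertices. Robertson and Seymour \cite{GM5} showed that disjoint $H$-minors satisfy a duality of this kind exactly when $H$ is planar. For planar $H$ the optimal bound is again $O_H(k\log k)$, by a theorem of Cames van Batenburg, Huynh, Joret, and Raymond \cite{CHJR}.

\paragraph{Half-integral Erd\H{o}s--P\'osa.}
For non-planar $H$, a fine grid in a suitable surface has no two disjoint $H$-minors and no small set meeting all of them. There have been two responses to this. One is to relax the packing: Liu \cite{Liu} proved Thomas' conjecture that the duality holds when each vertex may be used twice. The other is to restrict the graph. Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW1} showed that, for Kuratowski-connected shallow-vortex minors, it suffices to exclude the grids of one or two surfaces. They later found a finite list of obstructions for every $H$ \cite{PPTW2}. Both papers have gaps that are exponential in a polynomial of $k$.

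\subsection{Paying with surfaces}

These results say that the failure of the duality is topological. We ask \emph{how much} topology is involved. We keep the packing integral and the graph arbitrary, and we let the covering side pay for handles and vortices as well as for vertices.

For $K_5$ and $K_{3,3}$ a qualitative answer is due to Robertson and Seymour \cite{RSK}: a graph without $k+1$ disjoint non-planar subgraphs can be drawn in a possibly disconnected surface of genus at most $k$ after deleting $f(k)$ vertices. In general one can apply the Graph Minor Structure Theorem (GMST) \cite{GM16} to the disjoint union of $k$ copies of $K_t$. The bounds of Gorsky, Seweryn, and Wiederrecht \cite{GSW} then give, in each torso, Euler genus $O_t(k)$ and $O_t(k^2)$ vortices, while the number of apices and the depth of the vortices are $O_t(k^{2300})$. We determine the optimal total dependence on $k$.

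\subsection{Notation and definitions}

Let $\Hc$ be a finite non-empty family of connected graphs. An \emph{$\Hc$-host} in $G$ is a connected subgraph that has a member of $\Hc$ as a minor, and $\pack_\Hc(G)$ is the maximum number of disjoint $\Hc$-hosts. We write $K_t$ for $\{K_t\}$.

We use surface decompositions as in \cite{KTW,PPTW1}. Such a decomposition of $G$ consists of a drawing of $G$, with crossings, in a closed surface $\Sigma$, and a family of closed disks with disjoint interiors, the \emph{cells}. Every vertex lies in a cell and every edge lies in the interior of one. Cell boundaries meet the drawing, and each other, only in vertices; these are the \emph{ground vertices}. Some pairwise disjoint cells are designated as \emph{vortices}. The other cells are \emph{small} and have at most three ground vertices. We identify a cell with the graph drawn in it.

An \emph{$\alpha$-layout} consists of such a decomposition, a set of \emph{exposed} vertices, and the following data for each vortex: distinct boundary points $x_1,\dots,x_s$ in cyclic order, including all its ground vertices, and a path decomposition of the vortex with \emph{parts} $X_1,\dots,X_s$, where $x_i\in X_i$ whenever $x_i$ is a vertex. We require that
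\begin{itemize}
\item all ground vertices, and all vertices in more than one part, are exposed;
\item no vertex in the interior of a small cell is exposed;
\item each part contains at most $\alpha$ exposed vertices.
\end{itemize}
In particular the vortices have depth at most $2\alpha$. The \emph{cost} of the layout is the Euler genus of $\Sigma$ plus the number of vortices. A layout of a graph restricts to a layout of each subgraph.

For $t\ge2$, let $\alpha=\alpha(t)$ be the constant of the GMST for $K_{t+3}$ (Proposition~\ref{gmst}). The \emph{embedding cost} $\ec_t(G)$ is the least $m$ such that $G$ is a minor of a graph $G^+$ with the following property: for some $X\subseteq V(G^+)$, the graph $G^+-X$ has an $\alpha$-layout of cost at most $m-|X|$ in which every cell is $K_{t+3}$-minor-free.

\subsection{Our results}

\begin{theorem}\label{main}
For every $t\ge2$ there are $c$ and $h$ such that, for every graph $G$ with $k=\pack_{K_t}(G)$,
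\[
\tfrac1c\cdot\pack_{K_h}(G)\ \le\ \ec_t(G)\ \le\ c\,k\log(k+2).
\]
For $t\ge 3$ the upper bound is best possible up to the value of $c$.
\end{theorem}

The bound counts apices, genus, and vortices in the whole graph, not in each torso of a tree decomposition. The depth of the vortices does not depend on $k$.

The proof rests on a statement with no topology in it. One cannot hope to meet all hosts with few vertices, but one can force each surviving host to meet many members of a small family of paths.

\begin{theorem}\label{fences}
For every finite non-empty family $\Hc$ of connected graphs and every $r$ there is $c$ such that the following holds. If $\pack_\Hc(G)<k$, then there are $X\subseteq V(G)$ and a family $\Pc$ of disjoint paths in $G-X$ such that $|X|+|\Pc|\le ck\log(k+1)$ and every $\Hc$-host in $G-X$ meets more than $r$ paths of $\Pc$.
\end{theorem}

\subsection{Some implications of our results}

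\begin{corollary}\label{cors}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] If $\pack_{K_t}(G)<k$, then deleting $O_t(k\log k)$ vertices leaves a graph whose clique minors have order $O_t(\sqrt{k\log k})$.
\item[(b)] If $G$ has no $k$ disjoint non-planar subgraphs, then deleting $O(k\log k)$ vertices leaves a graph of Euler genus $O(k\log k)$.
\item[(c)] If $H$ is connected and planar and $\pack_{\{H\}}(G)<k$, then $O_H(k\log k)$ vertices meet all $H$-minors.
\end{enumerate}
\end{corollary}

Part (b) allows a larger genus than \cite{RSK} does. Part (c) is the connected case of the theorem of \cite{CHJR}; we include it because it follows from Theorem~\ref{fences} in a few lines.

\subsection{Outline of the proof}

\paragraph{Small clique minors.} As in \cite{CHJR}, the logarithm comes from clique minors of logarithmic size. We adapt the expansion arguments of Shapira and Sudakov \cite{SS} and Montgomery \cite{Mont} to show that a graph without such a minor falls into bounded pieces when a small fraction of its vertices is deleted.

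\paragraph{Fences.} We call the paths of Theorem~\ref{fences} \emph{fences}. We take a cheapest pair $(X,\Pc)$ and compress it, in the spirit of \cite{RSV}. After a refinement, each fence is linked to boundedly many others. We break the resulting minor into bounded pieces and keep only the fences near the breaks.

\paragraph{From local to global.} Every bounded group of fences now lies in a $K_t$-minor-free region, so the GMST applies to it with constants independent of $k$. A large flow across many fences produces a flat wall, and inside a flat wall a fence can be slit open without creating a larger clique minor. Boundedly many slits and deletions per fence cut the graph into local components. We then close each slit with one handle.

\subsection{Organization of the paper}
Section~\ref{s2} lists the known results we use, and Section~\ref{s3} derives our tools from them. Theorem~\ref{fences} is proved in Section~\ref{s4} and the upper bound of Theorem~\ref{main} in Section~\ref{s5}. Section~\ref{s6} completes the proofs, and Section~\ref{s7} has open problems.

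\section{Preliminaries}\label{s2}

\subsection{Basic concepts}
Logarithms are natural, and $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$. Walls, with their bricks, layers, perimeter, and central brick, are as in \cite{PPTW1}. We use the following facts.
\begin{itemize}
\item There is $d=d(t)$ such that every $K_t$-minor-free graph on $n$ vertices has at most $dn$ edges \cite{Mader}.
\item Graphs without a $q$-wall have treewidth bounded in terms of $q$. In a graph without $j$ disjoint $q$-walls, a set of size bounded in terms of $j$ and $q$ meets all $q$-walls \cite{GM5}.
\end{itemize}

\subsection{Drawings in surfaces}

The next statement is the GMST \cite{GM16} in the form of \cite[Theorem 4]{DKMW}. We have drawn each component of $G-\beta(x)$ in the face or vortex part to which it attaches.

\begin{proposition}\label{gmst}
For every $t\ge2$ there is $\alpha\ge3$ such that every $K_{t+3}$-minor-free graph $G$ has a tree decomposition $(T,\beta)$ of adhesion at most $\alpha$ with the following property. For every node $x$ there is $A_x\subseteq\beta(x)$ with $|A_x|\le\alpha$ such that $G-A_x$ has an $\alpha$-layout of cost at most $\alpha$ whose set of exposed vertices is $\beta(x)\setminus A_x$.
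\end{proposition}

The \emph{torso} of a layout is the graph on the exposed vertices in which two vertices are adjacent if they share a small cell or a part.

\begin{proposition}[Joret and Wood \cite{JW}]\label{jw}
Clique minors in the torso of an $\alpha$-layout of cost $m$ have order $O(\alpha\sqrt{m+1})$.
\end{proposition}

\begin{proposition}\label{irr}
For every $h$ there is $q$ such that the following holds. Let $G=G_1\cup G_2$, where $G_1$ is drawn without crossings in a closed disk with $V(G_1)\cap V(G_2)$ on the boundary. Suppose that $G_1$ contains a $q$-wall drawn with its perimeter outermost. Then deleting everything strictly inside the central brick does not change which graphs on at most $h$ vertices are minors of $G$.
\end{proposition}

This is the plane case of the irrelevant vertex theorem \cite{GM22}; see \cite[Section 5]{BST}. One combs a model onto a few rails \cite[Theorem 2.1]{GST} and redraws its inner part in the inner layers of the wall, as in the redrawing lemma of \cite{PPTW1}.

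\paragraph{Flat walls.}
Let $J$ be a subgraph of a graph with a layout. The \emph{flattening} of $J$ is obtained by discarding the interiors of the vortices and replacing the portion of $J$ in each small cell as follows.
\begin{itemize}
\item If it has a triangle minor rooted at the ground vertices, use that triangle.
\item Otherwise, if a component of its interior is adjacent to three ground vertices, use a star with three leaves.
\item Otherwise, join two ground vertices whenever a path with no other ground vertex joins them.
\end{itemize}
The flattening is a minor of $J$ drawn without crossings. In each small cell it has the same minors rooted at the ground vertices as $J$.

A \emph{flat $q$-wall of $J$} is a $q$-wall in the flattening that lies in a closed disk bounded by its perimeter, where the disk meets no vortex. The cells that meet this disk are the \emph{cells of the wall}.

\section{Preliminary results}\label{s3}

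\subsection{Small clique minors or small components}

The following lemma follows the scheme of \cite{Mont}, with expansion as the only hypothesis.

\begin{lemma}\label{expand}
Let $\eta=1/(40t)$, let $m$ be large in terms of $t$, and let $1/\log m\le\lambda\le1$. Let $G$ have $m$ vertices, and suppose that $|N(S)|\ge\lambda|S|$ whenever $|S|\le m^{1-\eta}$. Then $G$ has a $K_t$-host on $O(t^2\lambda^{-1}\log m)$ vertices.
\end{lemma}

\begin{proof}
Put $\ell=\lceil4\lambda^{-1}\log m\rceil=O(\log^2m)$ and $M=\lceil m^{1/10}\rceil$. Let $S$ and $F$ be disjoint sets with $|S|\ge\max\{1,2|F|/\lambda\}$. The balls around $S$ in $G-F$ grow by a factor $1+\lambda/2$ until their size exceeds $m^{1-\eta}$. So the ball of radius $\ell$ has more than $m^{1-\eta}$ vertices.

We choose $M$ disjoint trees, each of radius at most $\ell$ and with $M^3$ vertices. If $F$ is the union of the trees chosen so far, take any $S$ of size $\lceil2M^4/\lambda\rceil$ outside $F$. The ball of radius $\ell$ in $G-F$ around some vertex of $S$ has at least $m^{1-\eta}/|S|\ge M^3$ vertices, and it contains the next tree.

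Take a maximal family of disjoint paths of length at most $2\ell$, each joining two of the trees, with at most one path for each pair. Their union $F$ has at most $M^2(2\ell+1)$ vertices, so each tree has at least $2|F|/\lambda$ vertices outside $F$. Put $x=\lceil m^\eta\rceil$. Among any $x$ trees, two have intersecting balls of radius $\ell$ in $G-F$. By maximality, these two are already joined by a path of the family.

Call a triple of trees bad if the path for two of them meets the third. There are at most $M^2(2\ell+1)$ bad triples. Keep each tree with probability $p=(2M(2\ell+1))^{-1/2}$, and then remove one tree from each surviving bad triple. In expectation at least $pM/2\ge m^{1/30}\ge x^t$ trees remain. By Ramsey's theorem, $t$ of them are pairwise joined. The $\binom t2$ paths, together with $t-1$ paths to the root in each of the $t$ trees, form a $K_t$-host on $O(t^2\ell)$ vertices.
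\end{proof}

\begin{lemma}\label{hyper}
For all $t$ and $\eps\in(0,1]$ there is $c$ such that the following holds. If $G$ has $n\ge2$ vertices and $\pack_{K_t}(G)<k$, then there is a set $Y$ with $|Y|\le\eps n+ck\log n$ such that every component of $G-Y$ is $K_t$-minor-free and has at most $c$ vertices.
\end{lemma}

\begin{proof}
Choose $c_1$ large, and then $c_2\ge2c_1$ large. Delete a maximal family of disjoint $K_t$-hosts with at most $c_2\log n$ vertices each. It remains to delete $\eps n$ further vertices so that all components have at most $c_1$ vertices.

The remaining graph is the piece of level 1. A piece of level $j$ will have $m\le n^{(1-\eta)^{j-1}}$ vertices. If $m>c_1$, put $\lambda=\max\{\eps/(4j^2),\,2/\log m\}$. Then
\[
\lambda^{-1}\log m\le4\eps^{-1}j^2(1-\eta)^{j-1}\log n=O_{t,\eps}(\log n).
\]
So, as long as more than $m^{1-\eta}$ vertices of the piece are left, Lemma~\ref{expand} gives a set $S$ of at most $m^{1-\eta}$ of them with fewer than $\lambda|S|$ neighbours among them. Delete these neighbours, charge $\lambda$ to each vertex of $S$, and set $S$ aside. The sets $S$ and the final remainder are the pieces of level $j+1$.

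From one level to the next, $\log m$ shrinks by a factor $1-\eta$. Hence each vertex is charged at most $\sum_j\eps/(4j^2)+2/(\eta\log c_1)\le\eps$ in total.
\end{proof}

Taking $\eps=1/\Delta$ gives the following.

\begin{corollary}\label{sparse}
If $G$ has $n\ge2$ vertices, maximum degree at most $\Delta$, and $\pack_{K_t}(G)<k$, then $G$ has at most $(d(t)+1)n+O_{t,\Delta}(k\log n)$ edges.
\end{corollary}

\subsection{Three lemmas on layouts}

From now on $\alpha$ is as in Proposition~\ref{gmst}.

\begin{lemma}\label{marked}
Let $B$ be $K_{t+3}$-minor-free and let $\emptyset\ne R\subseteq V(B)$. There are a set $A$ of size $O_t(|R|)$ and an $\alpha$-layout of $B-A$ of cost $O_t(|R|)$ with the following property. If a path of $B-A$ meets more than $2\alpha$ disjoint paths of $B$ that each contain a vertex of $R$, then it has an exposed vertex.
\end{lemma}

\begin{proof}
Take $(T,\beta)$ from Proposition~\ref{gmst} and root $T$. Choose a node for each vertex of $R$ whose bag contains it, and close this set under lowest common ancestors. The resulting set $M$ has at most $2|R|$ nodes. Let $A$ consist of the sets $A_x$ with $x\in M$, and of the adhesion sets of those edges that are incident with $M$ and lie in the minimal subtree containing $M$.

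Each component of $B-A$ meets at most one bag $\beta(x)$ with $x\in M$. Draw it as in the layout for $x$, or inside a new small cell if there is no such $x$. Take the connected sum of the surfaces.

A path without exposed vertices lies in a component $K$ of $B-\bigcup_{x\in M}\beta(x)$. Each component of $T-M$ has at most two neighbours in $M$, so $|N(K)|\le2\alpha$. Since $K\cap R=\emptyset$, every path that meets both $K$ and $R$ meets $N(K)$.
\end{proof}

\begin{lemma}\label{centre}
There is $q_0=q_0(t)$ such that the following holds. Let $G_1\subseteq G$ have a layout with a flat $q_0$-wall of some subgraph. Suppose that the interior of each cell of the wall is $K_t$-minor-free, and that no vertex in these interiors or in the disk of the wall is incident with an edge outside $G_1$. If $G$ has a $K_{t+3}$-minor, then it still has one after we delete the ground vertices and cell interiors that lie strictly inside the central brick.
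\end{lemma}

\begin{proof}
Suppose that a branch set of a $K_{t+3}$-minor lies in the interior of a cell of the wall. Then all branch sets meet that cell, and at least $t$ lie in its interior, which is impossible. So the minor survives when we flatten $G_1$ in all cells of the wall. The wall survives too, since in each cell the flattening of a subgraph is a rooted minor of the flattening of $G_1$. Now apply Proposition~\ref{irr}.
\end{proof}

For a subgraph $J$ and a vertex set $P$, call a vertex \emph{$J$-reachable from $P$} if it is the last vertex of a path that starts in $P$ and whose other vertices avoid $J$. In the next lemma it is essential that $w$ does not depend on $p$.

\begin{lemma}\label{wall}
For every $q$ there is $w=w(\alpha,q)$ such that for every $p$ there is $n$ with the following property. Consider an $\alpha$-layout of cost at most $p$ and a set $P$ of at most $p$ vertices. Let $\Fc$ consist of $w$ disjoint connected subgraphs of maximum degree at most $4$. Let $\Lc$ consist of $n$ disjoint paths, each containing an exposed vertex and meeting all members of $\Fc$. Then $J=\bigcup\Fc\cup\bigcup\Lc$ has a flat $q$-wall none of whose cells contains a vertex $J$-reachable from $P$.
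\end{lemma}

\begin{proof}
Let $J_0$ be the flattening of $J$ together with the path $x_1\cdots x_s$ along the boundary of each vortex. It is embedded in $\Sigma$. Put $q'=3(q+10)$, and choose $w_0$ so that graphs without a $q'$-wall have treewidth less than $w_0$. Set $w=\alpha w_0+1$.

\emph{Case 1: $J_0$ has $5p+1$ disjoint $q'$-walls.} Puncture $\Sigma$ inside each vortex, at each ground vertex in $P$, and inside the cell of each other vertex of $P$. The punctured surface has Euler characteristic at least $-3p$. At most $p$ walls pass through a puncture, and at most $p$ have a regular neighbourhood of positive Euler genus. The neighbourhood of each remaining wall is a sphere with holes, one for each brick and one for the perimeter.

Call a hole essential unless it is filled by an unpunctured disk. If a wall has at least three essential holes, then filling its other holes gives a subsurface of negative Euler characteristic. These subsurfaces are disjoint, since a wall inside an unpunctured disk has at most one essential hole. No component of their complement is an unpunctured disk. So there are at most $3p$ of them.

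Hence some wall has at most two essential holes. It has a $(q+10)$-subwall that lies in an unpunctured disk bounded by its perimeter. Remove five layers. The second layer and everything inside it avoid the vortices. So the ground vertices of the third layer belong to $J$, and each cell that this layer traverses has two ground vertices in $J$. A path that avoids $J$ therefore cannot cross the third layer. Thus the remaining $q$-wall is as required.

\emph{Case 2: otherwise.} Then $J_0-Z$ has treewidth less than $w_0$ for some set $Z$ of size bounded in terms of $p$ and $q$. For $z\in V(J_0)$ define a set $E(z)$ of at most $\alpha$ exposed vertices. If $z=x_i$, it consists of the exposed vertices of $X_i$. If $z$ is the centre of a star, it consists of the three leaves. Otherwise $E(z)=\{z\}$. Let $\hat Z=\bigcup_{z\in Z}E(z)$.

Deleting $\hat Z$ splits each member of $\Fc$ into at most $4|\hat Z|+1$ components. So, for large $n$, there are $w$ paths of $\Lc$ avoiding $\hat Z$, and one such component of each member of $\Fc$, such that each of these paths meets each of these components. Call the union of one path and one component a cross. Crosses are connected, contain exposed vertices, and pairwise intersect. No set of fewer than $w$ vertices meets all of them.

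Take a tree decomposition of $J_0-Z$ with bags of size at most $w_0$, and replace each $z$ by $E(z)$. For an exposed vertex $y$ of $J-\hat Z$, the set $\{z:y\in E(z)\}$ is connected in $J_0-Z$, so the bags containing $y$ form a subtree. Adjacent exposed vertices of $J-\hat Z$ share a bag. So do all neighbours in $J-\hat Z$ of any one component of unexposed vertices. Hence the bags meeting a given cross form a subtree, and these subtrees pairwise intersect. Some bag meets all crosses. It has at most $\alpha w_0<w$ vertices, a contradiction.
\end{proof}

\section{The local structure theorem}\label{s4}

Let $\Tc$ be a family of disjoint trees in a graph $G$. The components of $G-V(\Tc)$ are the \emph{free components}. Two members of $\Tc$ are \emph{linked} if they are adjacent or are adjacent to a common free component. This defines the \emph{link graph} of $\Tc$. The members met by any connected subgraph of $G$ induce a connected subgraph of the link graph.

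\subsection{Refining fences}

\begin{lemma}\label{refine}
For all $t$ and $\eps\in(0,1]$ there is $\Delta$ such that the following holds. Let $\pack_{K_t}(G)<k$, let $\sigma\ge\max\{\Delta,\Delta k\log\sigma\}$, and let $\Pc$ be a family of at most $\sigma$ disjoint paths in $G$. Then there are a set $A$ with $|A|\le\eps\sigma$ and a family $\Pc'$ of at most $\Delta\sigma$ disjoint paths in $G-A$ such that
\begin{itemize}
\item for each $P\in\Pc$, the set $V(P)\setminus A$ is a union of vertex sets of paths of $\Pc'$, and
\item the link graph of $\Pc'$ in $G-A$ has maximum degree at most $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b=\lceil4d(t)\rceil+5$ and $\Lambda=\lceil12b^4/\eps\rceil$. By Corollary~\ref{sparse}, if $\Delta$ is large, then
\begin{equation}\label{few}
\text{every minor of $G$ with at most $4\sigma$ vertices and degrees at most $\Lambda+1$ has at most $b\sigma$ edges.}
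\end{equation}

We maintain a set $A$ and a family $\Tc$ of disjoint trees in $G-A$, each with at most $b$ leaves. The \emph{objects} are the trees of $\Tc$ and the vertices of $A$. We also maintain a set of \emph{records}. A record is a path of $G$ with its ends in two different objects. Either it is a single edge, and then it is \emph{direct}, or its interior lies in a free component of $G-A$, which \emph{carries} it. No two records join the same pair of objects. The \emph{load} of an object is the number of records that end in it.

Start with $A=\emptyset$, $\Tc=\Pc$, and no records. While two linked trees are not joined by a record, perform the following round.
\begin{enumerate}
\item Add a record joining them.
\item Suppose that some free component $K$ now carries $b^2$ records. Choose $b$ objects in which these records end, and erase all records carried by $K$. Add to $\Tc$ a minimal tree in $K$ adjacent to the $b$ objects, and add a direct record from it to each of them.
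\item For each tree of load $\Lambda+1$, choose a vertex whose deletion leaves subtrees of load at most $(\Lambda+1)/2$. Move this vertex to $A$ and replace the tree by these subtrees, of which there are at most $b$.
\end{enumerate}
Step 2 does not increase the load of an existing object, so no load ever exceeds $\Lambda+1$.

Consider the end of a round at which there are at most $4\sigma$ objects. The direct records define a minor of $G$ on the objects, so by \eqref{few} there are at most $b\sigma$ of them. They are never erased, so step 2 has been performed at most $\sigma$ times. Choosing one record from each free component that carries one also defines a minor. So at most $b^3\sigma$ records are currently carried. The number of rounds so far is therefore at most $b\sigma+b^3\sigma+b^2\sigma\le3b^3\sigma$.

A tree gains load at least $\Lambda/2$ in step 1 between its creation and its destruction. Hence $|A|\le12b^3\sigma/\Lambda\le\eps\sigma/b$. So there are in fact at most $\sigma+\sigma+b|A|\le3\sigma$ objects. A round adds at most $1+2b\le\sigma$ objects. By induction these bounds always hold, and the process stops.

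At the end each tree is linked to at most $\Lambda$ others. Partition each tree into at most $b$ paths to obtain $\Pc'$.
\end{proof}

\subsection{Proof of Theorem~\ref{fences}}

Let $t$ be the maximum order of a member of $\Hc$, so that $\pack_{K_t}(G)<k$. Call $(X,\Pc)$ \emph{feasible} if $\Pc$ is a family of disjoint paths in $G-X$ and every $\Hc$-host in $G-X$ meets more than $r$ of them. The pair $(V(G),\emptyset)$ is feasible. Choose a feasible pair minimizing $\sigma=|X|+|\Pc|$. It suffices to derive a contradiction from $\sigma>\max\{C,Ck\log\sigma\}$, where $C=C(\Hc,r)$ is large.

Apply Lemma~\ref{refine} with $\eps=1/3$ to $\Pc$ together with the vertices of $X$, regarded as one-vertex paths. We obtain $A$, $\Pc'$, $\Delta$, and the link graph $\Gamma$ of $\Pc'$.

Form a minor $\Gamma^*$ of $G-A$ as follows. Contract each path of $\Pc'$. For each non-empty set of paths that is the neighbourhood of a free component, contract one such component. Delete the other free components. Each such neighbourhood is a clique of $\Gamma$, so $\Gamma^*$ has at most $(1+2^\Delta)\Delta\sigma$ vertices. By Lemma~\ref{hyper} there are a constant $c$ and a set $Y\subseteq V(\Gamma^*)$ with
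\[
|Y|\le\frac{\sigma}{3(\Delta+1)^{r+1}}+ck\log\sigma
\]
such that the components of $\Gamma^*-Y$ have at most $c$ vertices.

Let $\Bc_0$ consist of the paths in $Y$ and the paths adjacent to a free component in $Y$. Then $|\Bc_0|\le(\Delta+1)|Y|$. Two linked paths outside $\Bc_0$ lie in the same component of $\Gamma^*-Y$. So each component of $G-A-V(\Bc_0)$ contains at most $c$ paths of $\Pc'$. Fewer than $k$ of these components contain an $\Hc$-host. Add all their paths to $\Bc_0$ to obtain $\Bc_1$. By feasibility every $\Hc$-host in $G-A$ meets a path of $\Pc'$. Hence it meets a path of $\Bc_1$.

Let $\Bc$ be the set of paths at distance at most $r$ from $\Bc_1$ in $\Gamma$. Put $X'=A\cup(X\cap V(\Bc))$, and let $\Pc''$ consist of the paths of $\Bc$ that are not vertices of $X$. We claim that $(X',\Pc'')$ is feasible. Let $M$ be an $\Hc$-host in $G-X'$.

If $M$ meets a path of $\Pc'\setminus\Bc$, then it meets a path at each distance $0,\dots,r$ from $\Bc_1$. These $r+1$ paths are in $\Pc''$. Otherwise $M$ avoids $X$. Then it meets more than $r$ paths of $\Pc$, hence more than $r$ paths of $\Pc'$, and all of these are in $\Pc''$. This proves the claim.

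But $|X'|+|\Pc''|\le|A|+|\Bc|\le\frac23\sigma+O_{\Hc,r}(k\log\sigma)<\sigma$, a contradiction. \qed

\medskip
Apply Lemma~\ref{refine} once more, to $G-X$, with $\eps=1$ and with $\sigma$ a large multiple of $k\log(k+1)$. This gives the form of the theorem that we shall use.

\begin{corollary}\label{bounded}
In Theorem~\ref{fences} we may also require that the link graph of $\Pc$ in $G-X$ has maximum degree at most $\Delta$, where $\Delta$ depends on $\Hc$ but not on $r$.
\end{corollary}

\section{The global structure theorem}\label{s5}

In this section we prove the upper bound of Theorem~\ref{main}. Let $\pack_{K_t}(G)<k$. Take $\Delta$ from Corollary~\ref{bounded} for $K_t$, and $q_0$ from Lemma~\ref{centre}. Define, in this order,
\[
L=\max\{2\alpha,\,w(\alpha,q_0+20)\},\qquad \kappa=(\Delta+1)^{2L+2},\qquad \rho_0=(\kappa+1)(2L+2),\qquad r=(\Delta+1)^{\rho_0}.
\]
Let $X$ and $\Pc$ be given by Corollary~\ref{bounded} for this $r$, and let $\Gamma$ be the link graph. The components of $G-X$ that contain no fence are $K_t$-minor-free, and we shall put them into one small cell at the end. Let $Q$ be the union of the other components.

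Give each vertex of $Q$ a \emph{position} in $V(\Gamma)$. A vertex on a fence has that fence as its position. All vertices of a free component have the position of one chosen adjacent fence. The \emph{ball} of radius $\rho$ around a fence $F$ is the subgraph induced by the vertices whose positions are within distance $\rho$ of $F$ in $\Gamma$. A ball of radius $\rho_0$ in $Q$ meets at most $r$ fences, so it is $K_t$-minor-free.

\subsection{Dissections}

A \emph{dissection} of $Q$ is a graph $W$ whose vertices have positions, together with disjoint \emph{live paths} in $W$, each of constant position, and a set of \emph{seams}. A seam is a pair of vertex sequences $(v_1,\dots,v_s)$ and $(v'_1,\dots,v'_s)$ with the same position, called its \emph{rims}. Each rim occurs in this order along one live path, and all rims are disjoint. We call $v_i$ and $v'_i$ \emph{twins}, and we call a vertex \emph{live} if it is on a live path. We require the following.
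\begin{itemize}
\item[(D1)] For some set $Y\subseteq V(Q)$ of \emph{deleted} vertices, identifying all twins gives a supergraph of $Q-Y$. Removing the rim vertices from $W$ leaves a subgraph of $Q$. Positions are preserved.
\item[(D2)] Two live vertices joined by a path with no internal live vertex have equal or adjacent positions. Each component of non-live vertices has a constant position, which is equal or adjacent to those of its neighbours.
\end{itemize}

A \emph{filling} of $W$ is obtained by adding, for each rim, an arbitrary graph that is drawn without crossings in a disk, meets $W$ exactly in that rim, and has the rim on the boundary in order. The new vertices get the position of the rim. The dissection
\begin{itemize}
\item is \emph{$p$-bounded} if each position has at most $p$ live paths, seams, and deleted vertices;
\item is \emph{$\rho$-sound} if in every filling all balls of radius $\rho$ are $K_{t+3}$-minor-free;
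\item \emph{isolates} a fence $F$ if no path joins a live vertex of position $F$ to a live vertex whose position is at distance $L$ from $F$.
\end{itemize}
The graph $Q$, with the fences as live paths and no seams, is a $1$-bounded and $\rho_0$-sound dissection.

\subsection{Slitting fences}

\begin{lemma}\label{slit}
For every $p$ there is $p'=p'(t,p)$ such that the following holds. Let $W$ be a $p$-bounded, $\rho$-sound dissection with $\rho\ge2L+2$. Let $\mathcal C$ be a set of fences at pairwise distance more than $2L+2$. Then there is a $p'$-bounded, $(\rho-2L-2)$-sound dissection that isolates every fence in $\mathcal C$ and every fence isolated by $W$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $t$ and $p$. Fix $F\in\mathcal C$. The \emph{level} of a live vertex is the distance of its position from $F$. Let $B$ be the subgraph induced by the live vertices of level at most $L+1$ and by those components of non-live vertices that have a neighbour of level at most $L$. By (D2), $B$ lies in the ball of radius $L+1$ around $F$, and only its live vertices of level $L+1$ have neighbours outside $B$. These vertices and the rim vertices in $B$ form the \emph{border} of $B$. The graphs $B$ for different $F\in\mathcal C$ are disjoint, and we treat each non-empty one as follows.

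\medskip\noindent\emph{A layout.} For each rim $(v_1,\dots,v_s)$ in $B$, add a new path $u_1\cdots u_s$, its \emph{guard}, and the edges $u_iv_i$. By soundness the resulting graph $B^+$ is $K_{t+3}$-minor-free. Apply Lemma~\ref{marked} to $B^+$, with one vertex of each live path in $R$. We obtain a set $A$ of bounded size and an $\alpha$-layout of $B^+-A$ of bounded cost. Let $P$ consist of the ends of the subpaths into which $A$ cuts the live paths and the guards, and of the rim vertices $v_i\notin A$ with $u_i\in A$. The size of $P$ is bounded.

\medskip\noindent\emph{Opening vertices.} A \emph{segment} is a subpath of a live path in $B-A$ that joins two consecutive ground vertices within a small cell. For each segment, draw an arc between its ends that runs just outside the boundary of this cell. We draw the arcs internally disjoint from each other and from all cells. A ground vertex is \emph{openable} if it is the common end of two segments, lies on no vortex, and is not in the border.

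To \emph{open} a set $O$ of openable vertices, cut the surface along every arc with an end in $O$. Each vertex of $O$ splits into two twins, and each of its cells stays attached to the twin on its side. A maximal run of vertices of $O$ along a live path, lying between two unopened ground vertices $u$ and $u'$, gives one hole. Fill the hole with an empty disk, the \emph{slit}, whose \emph{ends} are $u$ and $u'$. Each segment of the run lies on one side of the slit. Draw a new edge, in a small cell of its own, along the copy of its arc on the other side. Thus two internally disjoint paths from $u$ to $u'$, the \emph{banks}, run along the slit. We regard them as live.

Let $B_O$ be the graph obtained in this way from $B-A$. With the guards, it has an $\alpha$-layout of the same cost as before. It satisfies (D2). Each live subpath of $B-A$ has become a connected \emph{live subgraph} of maximum degree at most $4$.

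A \emph{context} is a supergraph of $B-A$ whose additional edges meet $B-A$ only in the border. Call $O$ \emph{safe} if every $K_{t+3}$-minor-free context remains $K_{t+3}$-minor-free when we open $O$ and draw arbitrary graphs without crossings in the slits, attached to the ground vertices on their boundaries. The empty set is safe. Let $O$ be a maximal safe set.

\medskip\noindent\emph{Claim. In $B_O$ there are only boundedly many disjoint paths from level $0$ to level $L$.}

Suppose that there are many, and stop each at its first live vertex of level $L$. By (D2), each path meets all levels $0,\dots,L$ and no other. Each has an exposed vertex. Indeed, a path without ground vertices is a path of $B-A$, and Lemma~\ref{marked} applies to it because $L\ge2\alpha$. There are boundedly many live subgraphs, so many of the paths meet the same $L+1$ live subgraphs, one for each level.

By Lemma~\ref{wall}, the union $J$ of these paths and $w(\alpha,q_0+20)$ of these live subgraphs has a flat $(q_0+20)$-wall whose cells contain no vertex $J$-reachable from $P$. The guards and the live paths of level $L+1$ avoid $J$, so every border vertex outside $A$ is $J$-reachable from $P$. Hence the cells of the wall contain no border vertex and no vertex of $P$. By (D1) their interiors are subgraphs of a ball of radius $L+1$ in $Q$, so they are $K_t$-minor-free.

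The central brick comes from a cycle of $J$. Disjoint paths contain no cycle, so one of the cells used by this brick contains a live vertex. The ends of the corresponding live subpath are in $P$. So this cell has a live ground vertex. Let $v$ be this vertex if it is unopened, and an end of its slit otherwise. A slit lies within one face of the wall, so $v$ is at most two bricks away from the central brick. Its live subpath has no end in a cell of the wall, and therefore $v$ is openable.

Now take a $K_{t+3}$-minor-free context, open $O\cup\{v\}$, and draw graphs in the slits. The cells at $v$ and the slit through $v$ lie within five bricks of the centre. Discard the twenty middle rows and columns of the wall. We obtain a flat $q_0$-wall of the new graph that has these cells and this slit strictly inside its central brick. Deleting the inside of that brick leaves a subgraph of a graph obtained by opening only $O$ and drawing in the other slits. That graph is $K_{t+3}$-minor-free. By Lemma~\ref{centre}, so is the new graph. Hence $O\cup\{v\}$ is safe. This contradiction proves the claim.

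\medskip\noindent\emph{The new dissection.} By Menger's theorem, a set $S$ of bounded size separates level $0$ from level $L$ in $B_O$. Call a slit \emph{essential} if its banks meet $S$. There are at most $2|S|$ essential slits. In $W$, delete $A$ and open only the essential slits. Then delete $S$, the ends of the essential slits, and the twins, old or new, of all vertices deleted.

The two sequences of twins along each essential slit form a new seam. The new live paths are the remaining pieces of the old live paths and of the banks. Wherever a live path has been broken at a vertex of a rim, or between two consecutive vertices of a rim, split the seam there. Doing this for all $F\in\mathcal C$ gives a dissection $W'$, and it is $p'$-bounded for a suitable $p'$.

Consider a path of $W'$ from level $0$ to level $L$, stopped at its first live vertex of level $L$. It gives a walk in $B_O-S$, since the two twins of a vertex in an inessential slit are joined along banks that avoid $S$. So no such path exists, and $W'$ isolates $F$. Every path of $W'$ also gives a walk in $W$, so fences that were isolated remain so.

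Finally, consider a ball of radius $\rho-2L-2$ in a filling of $W'$. Every graph $B$ that has a position in this ball lies in the concentric ball of radius $\rho$. The graphs attached to the pieces of an old rim fit side by side in one disk, so they define a filling of $W$. Its ball of radius $\rho$ is $K_{t+3}$-minor-free. For each such $B$ in turn, delete $A$ and open the safe set $O$. In each essential slit, draw the graphs attached to its new rims. In each other slit, join the twins by edges. By safety, the result is $K_{t+3}$-minor-free. Contracting the edges between twins shows that it has the given ball as a minor.
\end{proof}

\subsection{Closing the seams}\label{sew}

Colour $\Gamma$ greedily with $\kappa$ colours so that fences of the same colour are at distance more than $2L+2$. Apply Lemma~\ref{slit} to each colour class in turn. We obtain an $O_t(1)$-bounded, $(2L+2)$-sound dissection $W$ that isolates every fence. It has $O_t(|\Pc|)$ seams, and its set $Y$ of deleted vertices has size $O_t(|\Pc|)$.

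By (D2), every component of $W$ lies in a ball of radius $L$. Each rim lies on one live path, so a filling does not join different components. Therefore
\[
\text{every filling of $W$ is $K_{t+3}$-minor-free.}
\]
If there are no seams, we draw $W$ in one small cell and are done. Otherwise, for each rim $(v_1,\dots,v_s)$ take an $N\times N$ grid, and join $v_i$ to the $i$-th vertex $a_i$ of its top row. Here $N$ is very large in terms of $t$ and $|V(W)|$. Call this filling $W^+$.

Apply Lemma~\ref{marked} to $W^+$, where $R$ contains one vertex from each of $2\alpha+1$ rows of each grid. We obtain a set $A$ and an $\alpha$-layout of $W^+-A$. Both $|A|$ and the cost are $O_t(|\Pc|)$, whatever $N$ is. Let $P$ consist of those vertices outside $A$ that belong to $W$, or are among the $a_i$, or are grid neighbours of $A$. The bound on $|P|$ does not depend on $N$ either.

Fix a rim $(v_1,\dots,v_s)$ and its grid $U$. Every column that avoids $A$ has an exposed vertex, by Lemma~\ref{marked}. Apply Lemma~\ref{wall}, with $q>s^2$, to rows and columns of $U$ that avoid $A$. The cells of the resulting wall contain no vertex of $P$ and no vertex of another grid. Its perimeter comes from a cycle $C$ of $U$ whose set $Z$ of ground vertices has more than $s^2$ elements. Following $C$ along the boundaries of its cells gives a closed curve through $Z$. This curve bounds a disk $D$ that contains no vertex of $P$ or of another grid.

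If fewer than $s$ vertices are deleted from $U$, then the intact rows and columns form a connected graph. It contains some $a_i$ and misses fewer than $s^2$ vertices. So there are $s$ disjoint paths in $U$ from $\{a_1,\dots,a_s\}$ to $Z$. Stop each at its first vertex in $Z$. The paths may use $A$, but $D$ contains no neighbour of $A$, so they do not enter the interior of $D$.

Since $U$ is a plane graph, the paths first meet $C$ in the cyclic order of $a_1,\dots,a_s$. Suppose that a path first meets $C$ in the interior of a cell. It entered that cell through its third ground vertex, so no other path did, and it ends at one of the two ground vertices of the cell on $C$. Hence the ends of the paths also lie on the boundary of $D$ in the cyclic order of $a_1,\dots,a_s$.

Do this for every rim, and delete from the grids everything except these paths. The disks $D$ are now empty, and we may take them to be disjoint. For each seam, remove the interiors of its two disks and join their boundaries by a cylinder, glued with the orientation that makes the two cyclic orders agree. On the cylinder draw $s$ disjoint edges between corresponding ends, each in a small cell. This adds $2$ to the Euler genus and joins each pair of twins by a private path.

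Finally, add the components of $G-X$ that contain no fence, in one small cell. Add the vertices of $X\cup Y$, adjacent to everything, and call the result $G^+$. By (D1), contracting the paths between twins shows that $G$ is a minor of $G^+$. The graph $G^+-(X\cup Y\cup A)$ has an $\alpha$-layout of cost $O_t(|\Pc|)$ whose cells are $K_{t+3}$-minor-free. Hence
\[
\ec_t(G)=O_t(|X|+|\Pc|)=O_t(k\log(k+1)).
\]
If $G$ has no $K_t$-minor, then one small cell shows that $\ec_t(G)=0$. This proves the upper bound of Theorem~\ref{main}.

\section{Proof of the main theorem}\label{s6}

\subsection{Proof of the lower bound}

Let $G^+$, $X$, and a layout in $\Sigma$ witness $\ec_t(G)=m$, and let $T$ be the torso. Let $h\ge t+3+\alpha$. A component of unexposed vertices lies in a cell and has at most $\alpha$ neighbours in $G^+-X$. If it contained a branch set of a $K_h$-minor of $G^+-X$, it would contain $t+3$ of them. So
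\begin{equation}\label{torso}
\text{disjoint $K_h$-hosts in $G^+-X$ give equally many disjoint $K_h$-hosts in $T$.}
\end{equation}
By Proposition~\ref{jw}, we can choose $h$ so that torsos of $\alpha$-layouts of cost at most $2$ have no $K_h$-minor. We may then assume that our layout has cost at least $3$. At most $m$ disjoint hosts meet $X$, so it suffices to bound a family of disjoint $K_h$-hosts in $T$ by $O_t(m)$.

Let $\Sigma^\circ$ be $\Sigma$ without the interiors of the vortices. It has negative Euler characteristic. For a host $M$ in the family, let $M_0$ be its part drawn in $\Sigma^\circ$. An \emph{arc} of $M$ is a path of $M_0$ that meets the boundary exactly in its two ends. It is \emph{essential} if it does not cut off a disk. We mark $O_t(m)$ hosts as follows.
\begin{enumerate}
\item Mark the hosts $M$ for which a regular neighbourhood of $M_0$ has positive Euler genus. There are at most $m$.
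\item Choose a maximal set of pairwise non-parallel essential arcs, taken from distinct hosts, and mark these hosts. The arcs are disjoint, so there are $O(m)$ of them.
\item Every essential arc of a host not marked in step 2 now bounds a rectangle together with a chosen arc and two boundary intervals. On each side of each chosen arc, take a maximal such rectangle, if there is one. Mark the host containing its other arc. Also mark the at most $4\alpha$ hosts that meet a part $X_i$ for which $x_i$ is a corner of the rectangle.
\end{enumerate}

Suppose that some host $M$ is unmarked. If $M$ has an essential arc, then this arc lies in one of the maximal rectangles. The host is connected, and it avoids the two bounding arcs and the parts at the corners. So it is confined to the rectangle and the parts along its two boundary intervals. Thus it lies in the torso of a layout in the sphere with two vortices.

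If $M$ has no essential arc, then it meets at most one vortex. The first homology of the union of $M_0$ with this vortex disk is generated by cycles of $M_0$ and by contractible curves. By step 1, the intersection form modulo $2$ vanishes on it. So the union has a planar neighbourhood, and $M$ lies in the torso of a layout in the sphere with at most one vortex.

Both cases contradict the choice of $h$. Hence all hosts are marked, and $\pack_{K_h}(G)=O_t(m)$.

\subsection{Optimality}

Let $t\ge3$, and let $G$ be an $n$-vertex expander of bounded degree and girth $\Omega(\log n)$ \cite{LPS}. Then $k=\pack_{K_t}(G)=O(n/\log n)$. Put $m=\ec_t(G)$, and delete the at most $m$ vertices of $G$ whose branch sets in $G^+$ meet $X$. By \eqref{torso} and Proposition~\ref{jw},
\begin{equation}\label{had}
\text{the remaining graph has clique minors only of order $O_t(\sqrt{m+1})$.}
\end{equation}
If $m\le\eps n$ for a small enough constant $\eps$, then the remaining graph has no balanced separator of size $\eps n$. It therefore has a clique minor of order $\Omega(\sqrt n)$ \cite{KR} (see also \cite{KN}). In either case $m=\Omega_t(n)=\Omega_t(k\log(k+2))$. By the upper bound, $k\to\infty$ as $n\to\infty$. This completes the proof of Theorem~\ref{main}. \qed

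\subsection{Proof of Corollary~\ref{cors}}

(a) Statement \eqref{had} holds for every graph $G$. Combine it with Theorem~\ref{main}.

(b) Run Section~\ref{s5} with $\Hc=\{K_5,K_{3,3}\}$, reading ``planar'' for both ``$K_t$-minor-free'' and ``$K_{t+3}$-minor-free''. In place of Lemma~\ref{marked}, use a plane drawing with $A=\emptyset$, with all vertices exposed and with single edges as cells. In place of Lemma~\ref{centre}, use Proposition~\ref{irr} with $h=6$. Then Section~\ref{sew} embeds $G^+-(X\cup Y)$ in a surface of Euler genus $O(k\log k)$, and $G-(X\cup Y)$ is a minor of this graph.

(c) Choose $L$ so that $H$-minor-free graphs have treewidth less than $L$. Apply Corollary~\ref{bounded} with $r=(\Delta+1)^L$, and fix a fence $F$. Consider paths in $G-X$ from $F$ to the fences at distance $L$ from $F$, stopped at their first such fence. Each meets a fence at every distance $0,\dots,L$. If more than $Lr^{L+1}$ of them are disjoint, then $L+1$ of them meet the same $L+1$ fences. The union of these paths and fences has treewidth at least $L$ and meets at most $r$ fences, which is impossible. So $O_H(1)$ vertices meet all such paths. Delete them for every $F$, and delete $X$. Each remaining component meets at most $r$ fences, so it is $H$-minor-free. \qed

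\section{Conclusion and open problems}\label{s7}

\paragraph{Back to half-integrality.}
Theorem~\ref{main} confines the failure of the Erd\H{o}s--P\'osa property to $O(k\log k)$ seams, but it says nothing about their lengths. A cover must cut them, and long seams are where large half-integral packings should come from. We do not obtain a bound on the half-integral gap. Is it $O_H(k\log k)$ for every $H$? Is the integral gap linear in every proper minor-closed class in which it is finite?

\paragraph{The form of the structure.}
Our layout is a layout of $G^+$, and $G$ is obtained by contracting paths that may run through vortices. We do not know whether $G$ itself always has a layout of the same order of cost. We have also made no attempt to control the dependence on $t$. Can the constant in Theorem~\ref{main} be made polynomial in $t$?

\end{document}
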